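# Geodesic Averages and the Exact Decay Rate of Damped Waves on the Two-Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W\ge0$ be a nonzero damping on a flat two-dimensional torus. We determine, up to constant factors, the resolvent growth of the damped wave equation for every $W$ of Hölder class $C^s$ with $s\ge s_0=(\sqrt{13}-1)/2$, and in particular for every smooth $W$. Nothing is assumed about the set $\{W>0\}$ or about the way $W$ vanishes. The answer is an explicit infimum built from the averages of $W$ along closed geodesics. It yields a necessary and sufficient condition for each polynomial rate of energy decay. We also show that the exponent $s_0$ is optimal.

## 1. Introduction and Statement of Main Results

Let $\mathbb T$ be a flat two-dimensional torus, and let $W\geq 0$ be a continuous function on $\mathbb T$ that is not identically zero. The decay of solutions of the damped wave equation
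$$\partial_t^2u-\Delta u+W\partial_tu=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\tag{1.1}$$
is measured by
$$\mathcal D(t)=\sup\big\{\|\nabla u(t)\|+\|\partial_tu(t)\|:\ \|u_0\|_{H^2}+\|u_1\|_{H^1}\le1\big\}.$$
If every geodesic meets $\{W>0\}$, the decay is exponential [RT]. Otherwise it is governed by the growth of
$$M(q)=\sup_{1\le q'\le q}q'\,\|P(q')^{-1}\|_{L^2\to L^2},\qquad P(q)=-\Delta-q^2+iqW.\tag{1.2}$$
Following work of Burq and Hitrik [BH], Anantharaman and Léautaud proved the following on the standard torus.

**Theorem A** ([AL]). *One always has $\mathcal D(t)=O(t^{-1/2})$. If some geodesic misses $\operatorname{supp}W$, then $\mathcal D(t)=O(t^{-\alpha})$ fails for all $\alpha>1$. If $W$ is smooth enough and $|\nabla W|\lesssim W^{1-\varepsilon}$ with $\varepsilon$ small, then $\mathcal D(t)=O(t^{-1+C\varepsilon})$.*

They asked for a precise link between the vanishing of $W$ and the decay rate. They also singled out smooth dampings vanishing like $e^{-1/x}\sin^2(1/x)$, to which their method does not apply.

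Sharp rates have since been found for particular profiles. These include power-like dampings on strips [St, K1, DK], dampings that vanish on a geodesic [LL], and power-like dampings on certain convex sets [Su, AK]. See [DKP] for other shapes, and [D, Sh2] for recent results on measurable dampings.

For dampings that depend on both variables, the main tool has been the averaging method of Sun [Su]. Call a unit vector $\theta$ *rational* if the geodesics with direction $\theta$ are closed, and let $W_\theta$ be the average of $W$ along them. It is a periodic function of the coordinate orthogonal to $\theta$. Kleinhenz put the method in the following form.

**Theorem B** ([K3]). *On the standard torus, let $W\in W^{9,\infty}$ satisfy $|\nabla W|\lesssim W^{3/4}$ and $|\nabla^2W|\lesssim W^{1/2}$, and let $1\le\Lambda(q)=o(q^{1/3})$. If $\|P(q)^{-1}\|=O(\Lambda(q))$ holds for each of the dampings $W_\theta$, then it holds for $W$.*

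This is an upper bound only. It excludes many smooth dampings, and it leaves the one-dimensional problems to be solved. The basic question remains: given an arbitrary smooth $W$, what is the decay rate?

To state the answer, let $b\ge0$ be a bounded function on $\mathbb R$, let $I$ be a bounded interval with outer thirds $I^\pm$, and let $k\ge0$. Write $\langle b\rangle_I$ for the mean of $b$ on $I$, and $\mathcal S_k$ for the space of solutions of $v''+k^2v=0$. Set
$$\tau=\frac{|I|^2}{1+k|I|},\qquad \omega=\min_{0\ne v\in\mathcal S_k}\frac{\int_Ib|v|^2}{\int_I|v|^2},\qquad \mu=\min_\pm\,\langle b\rangle_{I^\pm},\tag{1.3}$$
and
$$\Gamma_b(q;I,k)=\omega+\frac1{q\tau+q^2\tau^2\mu},\qquad\gamma_b(q)=\inf_{I,k}\Gamma_b(q;I,k),\qquad \gamma(q)=\inf_{\theta\text{ rational}}\gamma_{W_\theta}(q).\tag{1.4}$$
A wave of frequency $q$ and transverse frequency $k$ crosses the strip over $I$ in time about $q\tau$. The first term of $\Gamma_b$ is the least rate at which such a wave is absorbed. The second is the rate at which it escapes, and $\mu$ accounts for reflection by the damping at the two ends.

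Let $s_0=(\sqrt{13}-1)/2=1.302\ldots$, so that $(s_0-1)(s_0+2)=1$. For $1<s<2$ we write $C^s=C^{1,s-1}$. Our first main result is the following.

**Theorem 1.5.** *Let $W\ge0$, $W\not\equiv0$, belong to $C^{s_0}(\mathbb T)$. More generally, it suffices that $W^{1/s_0}$ be Lipschitz. Then*
$$M(q)\asymp\frac1{\gamma(q)}\qquad(q\ge1),$$
*with constants depending only on $W$ and $\mathbb T$.*

In particular, $M$ is comparable to the largest of the corresponding functions for the averaged dampings. Thus the averaging principle of Theorem B is an equivalence, and it needs neither the derivative bounds nor a restriction on the size of the resolvent.

Let $\Theta$ be the set of directions of the geodesics that miss $\{W>0\}$. It is a finite set of rational directions. A function $f$ has *positive increase* if $f(\lambda q)\ge c\lambda^af(q)$ for some $a,c>0$, all $\lambda\ge1$ and all large $q$.

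**Corollary 1.6.** *Let $W$ be as in Theorem 1.5.*

1. *For $\alpha>1/2$, one has $\mathcal D(t)=O(t^{-\alpha})$ if and only if there is $C$ such that*
$$\tau^2\mu\le C\omega^{2\alpha-1}\quad\text{and, when }\alpha>1,\quad \tau\le C\omega^{\alpha-1},$$
*for all $b=W_\theta$ with $\theta\in\Theta$, all $k\ge0$, and all $I$ not longer than the period of $b$.*
2. *If $1/\gamma$ has positive increase, then $\mathcal D(t)\asymp1/q_t$ for large $t$, where $t\gamma(q_t)=1$.*

Our second main result shows that the regularity threshold cannot be lowered.

**Theorem 1.7.** *For every $1<s<s_0$ there are a damping $W\in C^s$ on the standard torus, a number $\sigma>0$ and a sequence $q_j\to\infty$ such that $M(q_j)\gamma(q_j)\ge q_j^\sigma$.*

The formula can be evaluated in practice, as the example from [AL] shows.

**Example 1.8.** On $\mathbb R^2/(2\pi\mathbb Z)^2$ put $d(x)=(|x|-1)_+$ for $|x|\le\pi$. Let $W$ be smooth, with vertical average comparable to $e^{-1/d}\sin^2(1/d)$, and suppose that every non-vertical geodesic meets $\{W>0\}$. Then $\mathcal D(t)\asymp(\log t)^2/t$. The best bound we know of in the literature is $O(t^{-4/5+\varepsilon})$, for $W$ independent of $y$ [K2].

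The paper is organized as follows. Section 2 collects preliminary facts.

In Section 3 we treat the one-dimensional problem, by cutting the line into intervals on which a Gram determinant equals one. These intervals play the role of Shen's critical radius [Sh1]. Such determinants are a familiar tool for canonical systems [Ro, LPW].

In Section 4 we compare $W$ with its averages. Weighted norm inequalities for Fourier multipliers take the place of the normal form used in [Su, K3].

Section 5 proves Theorem 1.5 and its consequences, Section 6 proves Theorem 1.7, and Section 7 contains concluding remarks.

## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2$ norm, $\|u\|_w=\|w^{1/2}u\|$, and $D=-i\nabla$. Except in Section 6, $s=s_0$.

### 2.1. Decay and resolvent growth

The operator $P(q)$ is invertible for $q>0$. Indeed, it has index zero, and an element of its kernel is a trigonometric polynomial vanishing on $\{W>0\}$. We use two known results, transferred from the semigroup generator to $P(q)$ as in [AL, Proposition 2.4 and Section 4].

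- $\mathcal D(t)=O(t^{-\alpha})$ if and only if $M(q)=O(q^{1/\alpha})$ [BT].
- If $M$ has positive increase, then $\mathcal D(t)\asymp1/M^{-1}(t)$ [RSS].

It is immediate from (1.4) that $\Gamma_b$, $\gamma_b$ and $\gamma$ are nonincreasing in $q$, and become nondecreasing after multiplication by $q^2$. Also $\inf b\le\gamma_b\le\sup b$.

### 2.2. A quadratic form

For an operator $T$ put $\psi(T)=\inf\|Tu\|/\|u\|$. If $T$ is invertible, then $\psi(T)=\psi(T^*)=\|T^{-1}\|^{-1}$.

Let $H$ be self-adjoint on an $L^2$ space, let $V\ge0$ be a bounded function, and let $T=H+iV$. For $\lambda>0$ put $m=\lambda+V$ and
$$\mathcal E_\lambda(u)=\int m|u|^2+\frac{|Hu|^2}m=\int\frac{|(T+i\lambda)u|^2}m.\tag{2.1}$$
The two expressions agree because $\langle Hu,u\rangle$ is real.

**Lemma 2.2.**

- (a) $\psi(T)\|u\|^2\le\mathcal E_\lambda(u)$ *for all $u$ and $\lambda$.*
- (b) *If $\|Tu\|\le\lambda\|u\|$, then $\mathcal E_\lambda(u)\le4\lambda\|u\|^2$.*
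- (c) *For $0<\varepsilon\le1$, the numbers $\psi(H+i\varepsilon V)$ and $\psi(H+iV)$ differ by a factor of at most $4/\varepsilon$.*

*Proof.* For (a) we may assume $\psi(T)>0$. The operator $T+i\lambda$ is invertible, and $\|(T+i\lambda)u\|\ge\|Tu\|$. Hence the solution of $(T+i\lambda)^*w=u$ satisfies
$$\|w\|_m^2=|\operatorname{Im}\langle u,w\rangle|\le\|u\|^2/\psi(T).$$
Now use $\|u\|^2=\langle(T+i\lambda)u,w\rangle\le\mathcal E_\lambda(u)^{1/2}\|w\|_m$.

Part (b) follows from $m\ge\lambda$. Replacing $V$ by $\varepsilon V$ changes $\mathcal E_\lambda$ by a factor of at most $1/\varepsilon$, so (a) and (b) give (c). ∎

### 2.3. Free waves

Let $K(x)=k^{-1}\sin kx$, with $K(x)=x$ if $k=0$, and let $\rho=|I|/(1+k|I|)$. Let $v\in\mathcal S_k$ with $\sup_I|v|=1$. We have the identity
$$v(y)K(x'-x)=v(x)K(x'-y)+v(x')K(y-x).$$
Moreover $|K|\le2\rho$ on $[-|I|,|I|]$, and $K(t\rho)\ge t\rho/2$ for $0<t\le1$. Therefore
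$$|v(x)|+|v(x')|\ge t/4\qquad\text{if }x,x'\in I,\ |x-x'|=t\rho,\ 0<t\le1.\tag{2.3}$$
Covering $I$ by at most $2|I|/\rho$ intervals of length $\rho$, we get
$$|\{x\in I:|v(x)|<t/8\}|\le2t|I|.\tag{2.4}$$
Consequently, for every $v\in\mathcal S_k$ and every measurable $F\subset I$,
$$\int_F|v|^2\gtrsim\Big(\frac{|F|}{|I|}\Big)^3|I|\sup_I|v|^2.\tag{2.5}$$

### 2.4. Closed geodesics

If $0\le W\in C^s$, then $0\le W(z)+\nabla W(z)\cdot e+C|e|^s$ for all $e$. Optimizing in $e$ gives Glaeser's inequality $|\nabla W|\lesssim W^{1-1/s}$, so $W^{1/s}$ is Lipschitz. By Minkowski's inequality, so is $W_\theta^{1/s}$.

Let $\theta$ be rational, and let its geodesics have length $L$. We use orthonormal coordinates $(x,y)$ with $y$ along $\theta$. Then $W_\theta(x)$ has period $\ell=|\mathbb T|/L$.

Every $u\in L^2(\mathbb T)$ is an orthogonal sum of *modes* $u_n=a_n(x)e^{iny}$, $n\in\frac{2\pi}L\mathbb Z$, where $a_n(x+\ell)=e^{i\vartheta_n}a_n(x)$ for some real $\vartheta_n$. On the $n$-th mode, $-\Delta-q^2$ acts as $-\partial_x^2-E_n$, with $E_n=q^2-n^2$.

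The damping is bounded below on some disc. Irrational geodesics are dense, and long closed geodesics spend a fixed proportion of their length in that disc. Hence $\Theta$ is finite, and $W_\theta\ge c>0$ uniformly over rational $\theta\notin\Theta$.

## 3. The One-Dimensional Problem

In this section $b\ge0$ is bounded on $\mathbb R$, $p>0$ and $k\geq0$. We use (2.1) with $H=-\partial_x^2-k^2$ and $m=\lambda+pb$.

**Proposition 3.1.** *Let $b$ be $\ell$-periodic, and let $T=H+ipb$ act on functions with $u(x+\ell)=e^{i\vartheta}u(x)$. Then, with absolute constants,*
$$p\inf_I\Gamma_b(p;I,k)\lesssim\psi(T)\lesssim p\inf_{|I|\le\ell}\Gamma_b(p;I,k).$$
*The lower bound for $k=0$ remains true if a positive constant is added to $T$.*

The last assertion holds because $\operatorname{Re}\langle Tu,u\rangle\ge0$ when $k=0$. The rest will follow from two lemmas, for which we need some notation.

### 3.1. Critical intervals

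For an interval $J$ and a positive weight $w$ let
$$G_w(J)=\tfrac12\iint_{J\times J}K(x-y)^2w(x)w(y)\,dx\,dy,\qquad G=G_m.$$
A computation gives $G_1(J)=(|J|^2-K(|J|)^2)/(4k^2)\asymp\tau(J)^2$, with the limiting value at $k=0$.

The kernel $K(x-y)$ is an antisymmetric element of $\mathcal S_k\otimes\mathcal S_k$. So for a real basis $e_1,e_2$ of $\mathcal S_k$ that is orthonormal in $L^2(J,w)$,
$$K(x-y)=\pm G_w(J)^{1/2}\big(e_1(x)e_2(y)-e_2(x)e_1(y)\big).\tag{3.2}$$
Take $w=1$ and let $e_1$ attain $\omega(J)$. For $J'\subset J$ we get $G(J')=G_1(J)\det\big(\int_{J'}e_ie_jm\big)$.

On $J$ we have $e_1^2+e_2^2\asymp1/|J|$. The upper bound is (2.5), and the lower bound at $x$ follows by expanding $\cos k(\cdot-x)$ in the basis. For $J'=J$ both eigenvalues of the matrix are at least $\lambda$, and its trace is comparable to $\langle m\rangle_J$. For any $J'$, its determinant is at most the product of the diagonal entries. Hence
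$$G(J)\gtrsim\tau(J)^2\lambda\langle m\rangle_J,\qquad G(J')\lesssim\tau(J)^2\,\frac{\lambda+p\,\omega(J)}{|J|}\int_{J'}m.\tag{3.3}$$

Finally, suppose $u''+k^2u=gm$ on $J$. The part of $\mathcal E_\lambda(u)$ coming from $J$ is then $\mathcal E(J)=\int_J(|u|^2+|g|^2)m$. If $v\in\mathcal S_k$ has the same Cauchy data as $u$ at an endpoint of $J$, then
$$\int_J|u-v|^2m\le G(J)\int_J|g|^2m.\tag{3.4}$$
This holds because $G(J)$ is the squared Hilbert–Schmidt norm on $L^2(J,m)$ of the Volterra operator $g\mapsto u-v$.

**Lemma 3.5.** *Let $\lambda=p\,\Gamma_b(p;I,k)$. There is a nonzero $u\in H^2(\mathbb R)$, supported in $I$, with $\mathcal E_\lambda(u)\lesssim\lambda\|u\|^2$.*

*Proof.* Let $v$ attain $\omega$. Since $\lambda\ge p\omega$, we have $\int_I|v|^2m\le2\lambda\int_I|v|^2$. Since $\lambda(\tau+p\tau^2\mu)\ge1$, we have $\tau^2\lambda(\lambda+p\mu)\ge1/4$. So $G(I^\pm)\gtrsim1$ by (3.3).

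By (3.2) with $w=m$, there is $g\in\mathcal S_k$ with
$$\int_{I^-}K(\cdot-y)g(y)m(y)\,dy=v,\qquad\int_{I^-}|g|^2m=G(I^-)^{-1}\int_{I^-}|v|^2m.$$
On $I^-$ let $u$ solve $u''+k^2u=gm$ with zero data at the left endpoint. It has the Cauchy data of $v$ at the right endpoint, and (3.4) gives $\mathcal E(I^-)\lesssim\int_{I^-}|v|^2m$.

Do the same on $I^+$ from the right, and put $u=v$ on the middle third. By (2.5), $\mathcal E_\lambda(u)\lesssim\lambda\int_I|v|^2\lesssim\lambda\|u\|^2$. ∎

**Lemma 3.6.** *If $0\ne u\in H^2(\mathbb R)$ and $\mathcal E_\lambda(u)\le4\lambda\|u\|^2$, then $p\,\Gamma_b(p;I,k)\lesssim\lambda$ for some interval $I$.*

*Proof.* Tile $\mathbb R$ by intervals $J$ with $G(J)=1$, and let $J^*$ be the union of $J$ and its two neighbours. Since $\sum\mathcal E(J^*)=3\mathcal E_\lambda(u)$, there is a tile $J=[x_-,x_+]$ for which, after normalizing $u$,
$$1=\mathcal E(J^*)\le12\lambda\int_J|u|^2.$$

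For $x\in J$ choose $a(x)<x<a'(x)$ with $G([a,x])=G([x,a'])=1$, and put $I_x=[a,a']$. Then $J\subset I_x\subset J^*$. Let $v_x\in\mathcal S_k$ have the Cauchy data of $u$ at $x$. By (3.4), $\int_{I_x}|v_x|^2m\le2$. So (2.5) gives
$$|u(x)|^2\lesssim\frac1{|I_x|\,(\lambda+p\,\omega(I_x))}\le\frac1{\lambda|J|}.$$
It follows that $F=\{x\in J:|u(x)|^2\ge(24\lambda|J|)^{-1}\}$ has measure $|F|\gtrsim|J|$. It also follows that
$$|I_x|\asymp|J|,\qquad p\,\omega(I_x)\lesssim\lambda\qquad(x\in F).$$
For $x\in F$, apply the second inequality in (3.3) to the subintervals $[a,x]$ and $[x,a']$ of $I_x$. It shows that each has $m$-mass at least $2m_0$, where
$$m_0=\frac{c\,|J|}{\lambda\,\tau(J)^2}.$$

We next find a point for which these masses stay away from $x$. Put $d=|F|/5$, and let $x_1$ be the largest point of $J$ with $\int_{x_-}^{x_1}m\le m_0$. Suppose $x\in F$, $x>x_-+d$ and $x\notin[x_1,x_1+d]$.

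- If $x<x_1$, then $[a,x_-]$ has mass at least $m_0$.
- If $x>x_1+d$, then $[x_-,x_1]$ has mass $m_0$.

In both cases $[a,x-d]$ has mass at least $m_0$. We argue symmetrically on the right. The excluded points have total measure at most $4d$. So for some $x\in F$, both $[a,x-d]$ and $[x+d,a']$ have mass at least $m_0$.

These two intervals contain subintervals $Q_-$ and $Q_+$, respectively, of length at most $d$ and mass $\gtrsim m_0$. Let $I\subset I_x$ be the convex hull of $Q_-\cup Q_+$. Then $|I|\asymp|J|$ and $Q_\pm\subset I^\pm$.

By (2.5), $p\,\omega(I)\lesssim p\,\omega(I_x)\lesssim\lambda$. Also $\lambda+p\mu(I)\gtrsim m_0/|J|$, that is, $\lambda\tau^2(\lambda+p\mu)\gtrsim1$. This implies $\lambda(\tau+p\tau^2\mu)\gtrsim1$, which completes the proof. ∎

*Proof of Proposition 3.1.* The upper bound follows from Lemma 3.5 and Lemma 2.2(a). For the lower bound let $\lambda>\psi(T)$. Cutting off a near-minimizer smoothly over many periods gives a nonzero $u\in H^2(\mathbb R)$ with $\|Tu\|\le\lambda\|u\|$. Now apply Lemma 2.2(b) and Lemma 3.6. ∎

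### 3.2. A lower bound for regular dampings

**Lemma 3.7.** *Let $b\not\equiv0$ be $\ell$-periodic with $b^{1/s}$ Lipschitz, and put $\kappa=1+k$. Then $\Gamma_b(p;I,k)\gtrsim1$ if $|I|\ge\ell$. For all $I$,*
$$p\,\Gamma_b(p;I,k)\gtrsim\min\{p,\ \kappa,\ \kappa^2(\kappa p)^{-1/(s+2)}\}.$$
*The constants depend only on $b$.*

*Proof.* Put $a=\langle b\rangle_I$. Let $v$ attain $\omega$, with $\sup_I|v|=1$, and let $Z=\{x\in I:|v|<t/8\}$ for $0<t\le1/2$. Then $\int_{I\setminus Z}b\le64t^{-2}\omega|I|$.

By (2.4), $a\le64t^{-2}\omega+2t\sup b$. If $|I|\ge\ell$, then $a\gtrsim1$, and hence $\omega\gtrsim1$.

Now let $|I|\le\ell$, so that $\rho,\tau\lesssim1/\kappa$. For $x\in Z$, one of the points $x'=x\pm t\rho$ lies in $I$, and it lies outside $Z$ by (2.3). Since $b(x)\lesssim b(x')+(t\rho)^s$, (2.4) gives
$$a\lesssim t^{-2}\omega+t^{s+1}\kappa^{-s}.$$
Choosing $t$ to absorb the last term, we obtain $\omega\gtrsim a\min\{1,(a\kappa^s)^{2/(s+1)}\}$. Since $\mu\le3a$,
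$$p\,\Gamma_b\gtrsim p\,\omega+\min\{\kappa,\kappa^2/(pa)\}.$$
If $a\kappa^s\ge1$, use $pa+\kappa^2/(pa)\ge2\kappa$. Otherwise use the geometric mean of $p\omega$ and $\kappa^2/(pa)$ with weights $\frac{s+1}{2s+4}$ and $\frac{s+3}{2s+4}$. It is $\gtrsim\kappa^2(\kappa p)^{-1/(s+2)}$. ∎

## 4. Weighted Estimates and Averaging

Fix $\theta\in\Theta$, and put $b=W_\theta$ and $H=-\Delta-q^2$, with $q$ large. Frequencies are denoted by $(\xi,n)$. Set
$$\kappa_n=1+\sqrt{\max(E_n,0)},\qquad\Psi(\kappa)=\min\{\kappa,\ \kappa^2(\kappa q)^{-1/(s+2)}\}.$$
The function $\Psi$ is increasing, $\Psi(2\kappa)\le4\Psi(\kappa)$, and $\Psi(\kappa)=\kappa$ for $\kappa\ge\sqrt q$. The choice $s=s_0$ gives
$$\Psi(1)=q^{-1/(s+2)}=q^{1-s}.\tag{4.1}$$

### 4.1. Comparison of the two weights

Let $w$ be $W$ or $b$, and let $e\in\mathbb R^2$. Then
$$\|u(\cdot+e)\|_w\lesssim\|u\|_w+|e|^{s/2}\|u(\cdot+e)-u\|.\tag{4.2}$$
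To see this, split the torus in two. Where $w^{1/s}\ge2|e|\operatorname{Lip}(w^{1/s})$, we have $w(z)\lesssim w(z+e)$. Elsewhere $w\lesssim|e|^s$, and we use $|u(z+e)|\le|u(z)|+|u(z+e)-u(z)|$.

**Lemma 4.3.** *If $v$ has spectrum in the disc of centre $q\theta$ and radius $q/40$, then*
$$\|v\|_b\lesssim\|v\|_W+R(v),\qquad\|v\|_W\lesssim\|v\|_b+R(v),$$
*where $R(v)^2=q^{-2}\|Hv\|^2+q^{-1}\sum_n\Psi(\kappa_n)\|v_n\|^2$.*

*Proof.* Define
$$\zeta(\xi)=\begin{cases}\xi^2q^{-s/2},&|\xi|<\sqrt q,\\ |\xi|,&|\xi|\ge\sqrt q,\end{cases}\qquad Z(v)=q^{-1/2}\|\zeta(D_x)^{1/2}v\|.$$
Since $s>1$, we have $\zeta(\xi)\le\Psi(|\xi|)$. Thus $\zeta\le4\Psi(\kappa_n)$ if $|\xi|\le2\kappa_n$. If $|\xi|>2\kappa_n$, then $\xi^2-E_n\ge\frac34\xi^2$, while $\zeta\le\xi^4/q+q^{1-s}$. By (4.1), it follows that $Z(v)\lesssim R(v)$.

Let $\Omega(\xi)=\sqrt{q^2-\xi^2}-q$ for $|\xi|\le q/2$, and $\Omega=0$ elsewhere. Put $S_t=e^{it\Omega(D_x)}$. We claim that
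$$\|S_tv\|_W\lesssim\|v\|_W+Z(v),\qquad|t|\le L.\tag{4.4}$$
Fix $\varphi\in C_c^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Write $v=v'+v''$, where $v'=\varphi(D_x/\sqrt q)v$.

*Low frequencies.* The functions $\sigma\mapsto e^{it\Omega(\sqrt q\sigma)}\varphi(\sigma)$ form a bounded set in $C_c^\infty$. So $S_tv'$ is an integral of the translates $v(x+hq^{-1/2},y)$ against a uniformly Schwartz function of $h$. By (4.2),
$$\|S_tv'\|_W\lesssim\|v\|_W+q^{-s/4}\|\min(1,|D_x|/\sqrt q)v\|\lesssim\|v\|_W+Z(v).$$
Taking $t=0$, we get the same bound for $\|v''\|_W$.

*High frequencies.* Split $v''=\sum_{j\ge0}v^j$, where $v^j$ has frequencies $k_j\le|\xi|<2k_j$ and $k_j=2^j\sqrt q\le q/40$. The function $\phi=W^{1/2}$ is Hölder continuous of order $s/2$. Put $\phi_j=\varphi(2k_jD_x/q)\phi$. It has frequencies $|\xi|\le q/k_j\le k_j$, and
$$\|\phi-\phi_j\|_\infty\lesssim(k_j/q)^{s/2},\qquad\|\partial_x\phi_j\|_\infty\lesssim(k_j/q)^{s/2-1}.$$
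In $[\phi_j,S_t]v^j$ we may replace $\Omega$ by $\Omega_j(\xi)=\Omega(\xi)\varphi(\xi/(3k_j))$. The convolution kernel of $\Omega_j(D_x)$ has first absolute moment $O(k_j/q)$. Hence
$$\|[\phi_j,e^{it\Omega_j(D_x)}]\|\le|t|\,\|[\phi_j,\Omega_j(D_x)]\|\lesssim(k_j/q)^{s/2}.$$
Since $S_t$ is unitary,
$$\|\phi S_tv''\|\le\|\phi v''\|+C\sum_j(k_j/q)^{s/2}\|v^j\|\lesssim\|v''\|_W+Z(v).$$
The last step uses Cauchy–Schwarz and $\sum_j(k_j/q)^{s-1}\lesssim1$. This proves (4.4).

On the spectrum of $v$ we have $|n-q-\Omega(\xi)|\le|\xi^2+n^2-q^2|/q$. Therefore
$$\|e^{itD_y}v-e^{itq}S_tv\|\le L\|Hv\|/q\qquad(0\le t\le L).$$
Apply (4.4) to $v$, and then to $S_tv$ with $-t$ in place of $t$. This gives
$$\|e^{itD_y}v\|_W\lesssim\|v\|_W+R(v),\qquad\|v\|_W\lesssim\|e^{itD_y}v\|_W+R(v).$$
Finally, $\|v\|_b^2=L^{-1}\int_0^L\|e^{itD_y}v\|_W^2\,dt$. ∎

### 4.2. The estimate near a trapped direction

Let $0<r\le1/40$, and put
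$$\varepsilon=r^2,\qquad\eta=\sqrt r,\qquad p=\varepsilon q,\qquad P_p=H+ipW,\qquad T=H+ipb.$$
By Lemma 2.2(c), $P_p$ and $P(q)$ have comparable resolvents for fixed $r$. Weakening the damping in this way is what lets us reach the endpoint $s_0$. From now on constants are independent of $r$ unless marked with a subscript, and $q\ge q_r$.

Fix $\chi_0\in C_c^\infty(B(0,1))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B(0,1/2)$. Let
$$\chi=\chi_\theta=\chi_0\big((D-q\theta)/(rq)\big).$$
For $|n-q|\le rq$, let $T_n$ be the restriction of $T$ to the $n$-th mode. Put $\psi_n=\min\{q,\psi(T_n)\}$ and $\psi_*=\min_n\psi_n$. Proposition 3.1 and Lemma 3.7 give
$$\psi_n\gtrsim p\,\gamma_b(p),\qquad\psi_n\gtrsim\min\{p,\Psi(\kappa_n)\}\ge q^{1-s}.\tag{4.5}$$
Since $\kappa_n\le2\eta q$, it follows that $\varepsilon\Psi(\kappa_n)\lesssim\eta\psi_n$. So for $v$ in the range of $\chi$,
$$pR(v)^2\lesssim\varepsilon q^{-1}\|Hv\|^2+\eta\sum\psi_n\|v_n\|^2.\tag{4.6}$$
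The kernel of $\chi$ lives at scale $1/(rq)$, so (4.2) gives $\|\chi u\|_w\lesssim\|u\|_w+(rq)^{-s/2}\|u\|$ for $w=W$ or $b$. As $r^{2-s}\le\eta$, (4.5) yields
$$p\|\chi u\|_w^2\lesssim p\|u\|_w^2+\eta\psi_*\|u\|^2.\tag{4.7}$$

**Proposition 4.8.** *Let $r$ be small. For $u\in H^2(\mathbb T)$ put $f=P_pu$ and*
$$Y^2=\|f\|\|u\|+\eta\psi_*\|u\|^2+\eta\psi_*^{-1}\|f\|^2.$$
*Then*
$$p\|\chi u\|_b^2\lesssim Y^2,\qquad\psi_*\|\chi u\|^2\lesssim Y^2+\psi_*^{-1}\|f\|^2.$$

*Proof.* Taking imaginary parts gives $p\|u\|_W^2\le\|f\|\|u\|$. Hence
$$\|Hu\|^2\lesssim\|f\|^2+p\|f\|\|u\|.\tag{4.9}$$
Put $v=\chi u$ and $X^2=\sum\psi_n\|v_n\|^2$. Lemma 4.3, together with (4.6), (4.7), (4.9) and $\psi_*\le q$, gives
$$p\|v\|_b^2\lesssim Y^2+\eta X^2.\tag{4.10}$$

We estimate $X$ by duality. Let $h=\sum\psi_n(T_n^*)^{-1}v_n$, so that $\|h_n\|\le\|v_n\|$ and $T^*h=\sum\psi_nv_n$. Then
$$\sum\psi_n\|h_n\|^2\le X^2,\qquad p\|h\|_b^2=|\operatorname{Im}\langle T^*h,h\rangle|\le X^2,\qquad\|Hh\|^2\lesssim qX^2.$$
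By (4.7), $p\|\chi h\|_b^2\lesssim X^2$. Lemma 4.3 and (4.6) then give $p\|\chi h\|_W^2\lesssim X^2$.

Since $Tv=\chi f-ip\chi Wu+ipbv$,
$$X^2=\langle Tv,h\rangle\le\|f\|\|h\|+p\|u\|_W\|\chi h\|_W+p\|v\|_b\|h\|_b\lesssim X\big(\psi_*^{-1/2}\|f\|+Y+\eta^{1/2}X\big).$$
For small $r$ we absorb the last term and obtain $X^2\lesssim Y^2+\psi_*^{-1}\|f\|^2$. This and (4.10) prove the proposition. ∎

## 5. Resolvent Growth and Energy Decay

*Proof of Theorem 1.5.* Fix $r$ small, depending only on $W$, so that in particular the cutoffs $\chi_\theta$, $\theta\in\Theta$, have disjoint supports. On bounded ranges of $q$, both $M$ and $\gamma$ lie between positive constants. So we may assume that $q$ is large.

*The upper bound.* Since $\gamma$ is nonincreasing, by Lemma 2.2(c) it suffices to show $\psi(P_p)\ge c_rq\gamma(q)$.

Suppose this fails. Then there are $q_j\to\infty$ and unit vectors $u_j$ with $\|P_pu_j\|=o(q_j\gamma(q_j))$. By (4.5), this is $o(\psi_*)$ for each $\theta\in\Theta$. So Proposition 4.8 gives
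$$\limsup_j\sum_{\theta\in\Theta}\|\chi_\theta u_j\|^2\le C\eta\,\#\Theta<1.$$

On the other hand, $\|u_j\|_W\to0$, and $\|Hu_j\|=o(q_j)$ by (4.9). A subsequence therefore has a semiclassical measure $\nu$, which is a probability measure on $\mathbb T\times S^1$ invariant under the geodesic flow [Z, Chapter 5]. Moreover $\int W\,d\nu=0$.

Hence $\nu$ is carried by geodesics that miss $\{W>0\}$, and so by $\mathbb T\times\Theta$. Along the subsequence $\sum_\theta\|\chi_\theta u_j\|^2\to1$, which is a contradiction.

*The lower bound.* Let $c_0$ be a small constant. If $\gamma(p)>c_0$, then $\gamma(q)\ge\varepsilon^2c_0$, and $M(q)\ge M(1)$ suffices.

Otherwise choose $b=W_\theta$, $I$ and $k$ with $\Gamma_b(p;I,k)\le2\gamma(p)$. Section 2.4 and Lemma 3.7 show that $\theta\in\Theta$, $|I|\le\ell$ and $\Psi(1+k)\lesssim c_0p$. In particular $k\le rq/100$.

Pick $n\in\frac{2\pi}L\mathbb Z\cap[q/2,3q/4]$ and put $q'=\sqrt{n^2+k^2}\in[q/2,q]$. We apply Section 4 at frequency $q'$, with $p'=\varepsilon q'$. Then $E_n=k^2$ and $|n-q'|\le k\le rq'/50$. By Proposition 3.1 and (4.5),
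$$\psi_*\le\psi(T_n)\lesssim p'\,\Gamma_b(p';I,k)\lesssim p'\gamma(p)\le p'\gamma_b(p')\lesssim\psi_*.\tag{5.1}$$

Choose a unit vector $g$ in the $n$-th mode with $\|T^*g\|\lesssim\psi_*$. Since $|g|$ does not depend on $y$,
$$p'\|g\|_W^2=p'\|g\|_b^2\lesssim\psi_*.$$
Let $u=P_{p'}^{-1}g$. Then
$$1=\langle u,T^*g\rangle+ip'\langle Wu,g\rangle-ip'\langle bu_n,g\rangle.\tag{5.2}$$
We have $p'\|u\|_W^2\le\|u\|$, and $p'\|\chi u_n\|_b^2\lesssim Y^2$ by Proposition 4.8. On the spectrum of $(1-\chi)u_n$ we have $\xi^2-k^2\ge(rq')^2/5$. So by (4.9),
$$p'\|(1-\chi)u_n\|_b^2\le C_rq^{-3}(1+q\|u\|)\le Y^2.$$
With $A=\psi_*\|u\|$, identity (5.2) now gives
$$1\lesssim A+A^{1/2}+(A+\eta A^2+\eta)^{1/2}.$$
As $\eta$ is small, $A\gtrsim1$. By Lemma 2.2(c) and (5.1),
$$M(q)\ge q'\|P(q')^{-1}\|\ge\frac{c_rq'}{\psi_*}\ge\frac{c_r}{\gamma(p)}\ge\frac{c_r}{\gamma(q)}.\qquad∎$$

*Proof of Corollary 1.6.* Part 2 follows from Theorem 1.5 and Section 2.1. These also show that $\mathcal D(t)=O(t^{-\alpha})$ if and only if $\Gamma_b\gtrsim q^{-1/\alpha}$ uniformly for $q\ge1$.

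Only $\theta\in\Theta$ and $|I|\le\ell$ matter, and for these $\tau$ and $\mu$ are bounded. The condition is equivalent to the pair of inequalities
$$\omega+(q^2\tau^2\mu)^{-1}\gtrsim q^{-1/\alpha},\qquad\omega+(q\tau)^{-1}\gtrsim q^{-1/\alpha}.$$
The second always holds if $\alpha\le1$.

Suppose both hold and $\omega$ is small. Take $q^{-1/\alpha}$ to be a large fixed multiple of $\omega$, or let $q\to\infty$ if $\omega=0$. This gives the inequalities in part 1. Conversely, those inequalities imply the pair above when $\omega\le q^{-1/\alpha}$, and the other case is trivial. ∎

*Proof of Example 1.8.* We may take $b=e^{-1/d}\sin^2(1/d)$. By Corollary 1.6, it suffices to show $\gamma_b(q)\asymp q^{-1}(\log q)^{-2}$ for large $q$.

For the upper bound take $I=[-1-\delta,1+\delta]$ and $k=\pi/|I|$, and test with $v=\cos kx$. Then
$$\tau\asymp1,\qquad\mu\asymp\delta^2e^{-1/\delta},\qquad\omega\lesssim\delta^6e^{-1/\delta}.$$
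Choosing $\delta$ with $q\delta^4e^{-1/\delta}=1$ gives $\Gamma_b\lesssim\delta^2/q$, and $\delta\asymp1/\log q$.

For the lower bound let $|I|\le2\pi$ and $\delta=\max_Id$. If $\delta\le1/\log q$, then $\mu\le1/q$, so $\Gamma_b\gtrsim1/q$.

Otherwise let $J\subset I$ be an interval of length $\min(|I|,\delta^2/10)$ containing a point where $d=\delta$. Then $\int_Jb\gtrsim\int_Ib$, and $b\gtrsim\langle b\rangle_J$ on half of $J$. By (2.5),
$$\omega\gtrsim(|J|/|I|)^2\langle b\rangle_I\gtrsim\delta^4\mu.$$
Hence $\Gamma_b\gtrsim\min\{q^{-1},\ \delta^4\mu+(q^2\mu)^{-1}\}\gtrsim\delta^2/q$. ∎

## 6. Sharpness of the Regularity Assumption

Below $s_0$, a standing wave can place its nodal lines on the damping, an effect that geodesic averages do not detect.

*Proof of Theorem 1.7.* Since $(s-1)(s+2)<1$, we can fix $\sigma>0$ with
$$1-s-\sigma(s+3)>-1/(s+2).\tag{6.1}$$
Put $a_1=1/100$. Inductively choose integers $N_j\ge a_j^{-j-1}$, and set $a_{j+1}=1/N_j$ and $\delta_j=N_j^{-1-\sigma}$.

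Let $F=\{0\}\cup\bigcup_j[a_j,2a_j]\subset\mathbb R/2\pi\mathbb Z$. Let $W_0(x)\in C^s$ be the $s$-th power of a regularized distance to $F$, so that $W_0\asymp\operatorname{dist}(x,F)^s$.

Take nonnegative functions $0\not\equiv\beta\in C_c^\infty(-1,1)$ and $\phi\in C_c^\infty(1/3,4)$, with $\phi=1$ on $[1/2,3]$. Define $W=W_0+W_1$, where
$$W_1(x,y)=\sum_j\delta_j^s\,\phi(x/a_j)\sum_{l\in\mathbb Z}\beta\Big(\frac{y-\pi l/N_j}{\delta_j}\Big).$$
The terms indexed by $j$ are bounded in $C^s$ and have disjoint supports, so $W\in C^s$.

Fix a large $j$ and drop the index. Let
$$f=N\delta^{s+1},\quad d=N^{-1/(s+2)},\quad I=[a-d,2a+d],\quad k=\pi/|I|,\quad q=\sqrt{N^2+k^2}\asymp N.$$

*We have $\gamma(q)\gtrsim f$.* Averages in non-vertical directions are at least the mean of $W_0$. The vertical average $b$ satisfies $b\gtrsim f$ outside $[-1/N,3/N]$, modulo $2\pi$. Indeed, on $[a_i/2,3a_i]$ with $i\le j$ this comes from $W_1$, and at the remaining points $W_0\gtrsim N^{-s}\ge f$.

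By (2.5), $\omega\gtrsim f$ on all intervals of length at least $8/N$. On shorter intervals $q\tau\lesssim1$, so $\Gamma_b\gtrsim1$.

*We have $M(q)\gtrsim N^{2\sigma}/f$.* For the damping $W_0$ and the pair $(I,k)$, test with the sine that vanishes at both ends of $I$. This gives
$$\omega\lesssim d^{s+3}a^{-3},\qquad\mu\asymp d^{s+1}/a,\qquad\tau\asymp a^2.$$
Therefore, by (6.1) and for large $j$,
$$\lambda:=q\,\Gamma_{W_0}(q;I,k)\lesssim da^{-3}\le N^{-1/(s+2)+3/j}\le N^{1-2\sigma}f.$$
Let $v(x)$ be the function given by Lemma 3.5, and put $u=v(x)\sin Ny$. We have $W\ge W_0$, and $|\sin Ny|\le N^{-\sigma}$ wherever $W_1u\ne0$. So the form (2.1) of $P(q)$ satisfies
$$\mathcal E_\lambda(u)\lesssim\lambda\|u\|^2+q\int W_1|u|^2\lesssim N^{1-2\sigma}f\,\|u\|^2.$$
Lemma 2.2(a) gives the claimed bound on $M(q)$.

Together, the two estimates give $M(q)\gamma(q)\gtrsim q^{2\sigma}$. ∎

## 7. Conclusion

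Theorem 1.5 determines the resolvent growth for every damping in $C^{s_0}$. It determines $\mathcal D(t)$ up to constants whenever $1/\gamma$ has positive increase. In the remaining cases the general theory [BD] gives upper and lower bounds for $\mathcal D(t)$ that differ by a logarithmic correction, and we have not closed this gap.

Theorem 1.7 shows that a formula for rougher dampings must also see oscillations of $W$ at the scale of the wavelength. It would be interesting to find one for Lipschitz $W$.

In higher dimensions the transverse problem is no longer an ordinary differential equation, and we do not know what should replace (1.4).
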